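\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\eps}{\varepsilon}

\title{Robin Hood Hashing Does Not Degrade Under Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1985 Celis, Larson, and Munro introduced Robin Hood hashing, together with a deletion method based on tombstones that never rebuilds the table. Their experiments suggested that successful searches and deletions continue to take a constant number of probes on average, and insertions and unsuccessful searches $O(\log n)$. We prove these bounds for arbitrary sequences of insertions, deletions, and reinsertions with load bounded away from 0 and 1; the search bounds extend to completely full tables. With double hashing they hold at any given time in a sequence of unbounded length, the insertion bound being amortized. With random probing they hold for polynomially many operations, even against an adversary who watches the table. If the sequence is fixed in advance and ties are broken at random, the variance and average search cost under random probing are asymptotically at most those of a full table that has seen no deletion. Finally, with random probing and no reinsertions, the true long-run insertion cost is $\Theta(\sqrt{\log n})$.
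\end{abstract}

\section{Introduction}

In open addressing, a key $x$ is stored in one of the cells $h(x,1),h(x,2),\ldots$ of a table with $n$ cells. A key stored using its $j$th probe has \emph{age} $j$. Robin Hood hashing \cite{celis,clm} gives a contested cell to the older key and sends the younger key on to its next probe. The ages then cluster so tightly that a search starting from the typical age takes a constant number of probes on average, even in a full table.

Celis, Larson, and Munro also proposed a way to delete. The key is marked, becoming a \emph{tombstone}, and defends its cell as before. When it is finally displaced, it is discarded. The table is never cleaned, so the ages grow without bound. Their experiments nevertheless indicated that the ages stay together as they grow. Successful searches and deletions appeared to take fewer than $2.57$ probes on average, and insertions and unsuccessful searches $O(\log n)$ probes. To our knowledge, no bound of this kind has been proved, even when the deleted keys are chosen at random.

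Three lines of earlier work are closest to ours. First, for insertions only, Celis \cite{celis} found a recurrence for the limiting age distribution, and computed that its variance is about $1.883$ in a full table. Poblete and Viola \cite{pv} proved that this variance is bounded. Second, Devroye, Morin, and Viola \cite{dmv} showed that, for insertions only and a fixed load below 1, the maximum age is $\log_2\log n+O(1)$. Third, Mitzenmacher \cite{mitz}, whose paper is our starting point, studied random deletions through fluid limits. For tombstones he obtained an infinite system of differential equations, which he solved numerically. He also proposed deleting without tombstones and found the equilibrium of that scheme. Poblete and Viola bounded the variance of this equilibrium at load $\alpha$ by $1/(1-\alpha)+O(1)$, which is numerically close to tight, and explicitly left the tombstone algorithm aside. All of these analyses assume fully random probe sequences. Double hashing is well understood for ordinary open addressing \cite{lm}, and its analysis under the Robin Hood rule is posed as a problem in \cite{mitz}.

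Here we analyze the tombstone algorithm without assuming that deletions are random. For random probing, the central fact is that Celis's recurrence survives as an inequality. If $s_j$ is the fraction of cells whose contents have age at least $j$, then
\[
s_{j+1}\le 1-(1-s_j)e^{s_j}+o(1)
\]
at all times, even if the updates are chosen by looking at the table. Equality is the case of insertions only, so deletions can only make the distribution steeper. From this we obtain the conjectured orders of growth (Theorems~\ref{thm:window}, \ref{thm:adaptive}, and \ref{thm:insert}). With random tie breaking we also obtain the constants of the full table as upper bounds at every load (Theorem~\ref{thm:sharp}). The conjectured $O(\log n)$ is tight when keys may be reinserted. Without reinsertions, as in the model of \cite{mitz}, the truth is $\Theta(\sqrt{\log n})$ (Theorem~\ref{thm:sqrt}).

Double hashing needs a different argument, since two probes of a key determine all the others, and a key may be reinserted forever. We show that the table repairs itself from any state it can reach. The conjectured orders of growth therefore hold after any number of operations, with one fixed pair of hash functions (Theorem~\ref{thm:double}).

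Our aim is to understand a classical algorithm. More elaborate tables achieve better tradeoffs against non-adaptive update sequences \cite{bkz,kk}. We also note three limits on what we prove. As in the earlier work, the constant cost of a successful search is an average over stored keys. The sharp constants are proved only for random probing. We identify them with the constants of the full table, but do not certify the decimals $1.883$ and $2.57$.

Section~\ref{sec:frame} sets up the model and a comparison lemma. Section~\ref{sec:random} treats random probing, and Section~\ref{sec:double} treats double hashing. Section~\ref{sec:none} shows that the tombstones cannot simply be dropped. Two technical proofs appear in the appendices.

\section{Framework}\label{sec:frame}

\subsection{The Table}

A cell $c$ is empty or holds an \emph{entry} $(x,j)$ with $h(x,j)=c$. The entry is either live or a tombstone. Let $A(c)$ be its age $j$, with $A(c)=0$ for an empty cell. A cell is \emph{free} if it has no live entry. The \emph{load} is the number of live keys divided by $n$, and is always at most 1.

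To insert a key $x$ that is not live, we let the pair $(x,1)$ float. A floating pair $(y,j)$ probes the cell $h(y,j)$. If it finds its own tombstone $(y,j)$, it unmarks it and the insertion ends. Otherwise the older of the floating pair and the occupant takes the cell. The insertion ends if the cell was empty or the loser is a tombstone. If not, the loser $(z,i)$ floats on as $(z,i+1)$. A deletion searches for the key and marks it.

We consider three rules for ties. Under the \emph{standard} rule the occupant stays. Under the \emph{random} rule each pair has an independent uniform priority in $[0,1]$, supplied by the hash function, and the higher priority wins. The \emph{eager} rule, used in \cite{mitz}, is the standard rule except that tombstones lose ties; we allow it only when no key is reinserted.

Under each rule, a pair that has lost its cell never regains it. Let the \emph{frontier} $\tau(x)$ be the largest age at which $x$ has probed, or 0 if it has not probed. We use two facts throughout.
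\begin{itemize}
\item[(F1)] $A(c)$ is the largest age of any probe made to $c$. Thus it never decreases, and $A(h(x,j))\ge j$ for all $1\le j\le\tau(x)$.
\item[(F2)] The only entry that $x$ can have is $(x,\tau(x))$. Thus distinct cells hold distinct keys.
\end{itemize}

Let $s_j$ be the fraction of cells with $A(c)\ge j$, so that $s_j=1$ for $j\le0$. Put
\[
\ell=\min_c A(c),\qquad M=\max_c A(c),\qquad W=M-\ell+1,\qquad \mu=\max\{j:s_j\ge 1/2\}.
\]
The table keeps counts of its entries and its live keys by age, and we measure cost in probes. A search examines only ages in $[\ell,M]$, so \emph{every} search costs at most $W$. A \emph{centered} search tries ages in order of distance from $\mu$, and finds a key of age $j$ within $2|j-\mu|+1$ probes. An \emph{organ-pipe} search \cite{celis} tries them in decreasing order of frequency among live keys, which is the best order on average. An insertion starts at age $\max(\ell,1)$, since earlier probes would certainly fail. In the analysis we regard the skipped probes as made, at no cost.

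A \emph{workload} is a sequence of updates to an initially empty table. It is \emph{oblivious} if it is fixed in advance. It is \emph{adaptive} if each update may depend on all past table contents and all past insertion probes, but on no other hash values. ``With high probability'' means with probability $1-O(n^{-\gamma})$ for any prescribed constant $\gamma$, on which other constants may depend. We write $C$ for a sufficiently large constant and take $n$ large.

We use McDiarmid's inequality \cite{mcd}: if changing one of $m$ independent variables changes $X$ by at most $\Delta$, then $\Pr(|X-\E X|\ge y)\le2\exp(-2y^2/(m\Delta^2))$.

\subsection{Comparison with a Full Table}

Define
\[
F(s)=1-(1-s)e^s=\sum_{k\ge2}\frac{k-1}{k!}\,s^k .
\]
This is an increasing convex bijection of $[0,1]$, and $F(s)\le s^2$. Celis's recurrence for insertions only at load $\alpha$ (see \cite[Theorem 3]{mitz}) is equivalent to $s_1=\alpha$ and $s_{j+1}=F(s_j)$.

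For $\theta\in(0,1)$, let $(G^\theta_j)_{j\in\mathbb Z}$ satisfy $G^\theta_0=\theta$ and $G^\theta_{j+1}=F(G^\theta_j)$, and define $Z_\theta$ by $\Pr(Z_\theta\ge j)=G^\theta_j$. Up to a shift, $Z_\theta$ is the limit of Celis's distribution along the loads $\alpha=G^\theta_{-r}\to1$. For an integer random variable $Z$ with point masses $p_1\ge p_2\ge\cdots$, let $K(Z)=\sum_i ip_i$ be its organ-pipe cost. The constants of the full table are
\[
V_*=\sup_\theta\Var(Z_\theta),\qquad K_*=\sup_\theta K(Z_\theta).
\]
The computations in \cite{celis,clm} indicate that $V_*\approx1.883$ and $K_*<2.57$. Both constants are finite by part (a) below.

\begin{lemma}\label{lem:compare}
Let $Z$ be an integer random variable whose tails $G_j=\Pr(Z\ge j)$ satisfy $G_{j+1}\le F(G_j)+\eta$ for all $j$. Let $m=\max\{j:G_j\ge1/2\}$.
\begin{itemize}
\item[(a)] For $k\ge0$, we have $G_{m+k}\le2^{-k}+2\eta$ and $1-G_{m-k}\le(2/3)^k+2\eta$.
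\item[(b)] If $\eta=0$, then $\Var(Z)\le V_*$ and $K(Z)\le K_*$.
\item[(c)] If $Z$ is supported on $w$ consecutive integers and $\eta w^2\to0$, then $\Var(Z)\le V_*+o(1)$ and $K(Z)\le K_*+o(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $F(s)\le s^2$, we have $G_{j+1}\le G_j/2+\eta$ for $j>m$, and $1-G_{j+1}\ge\frac32(1-G_j)-\eta$ for $j\le m$. Both bounds follow by induction.

(b) For the variance we use the classical cut criterion \cite{kn}. The mean of $Z_\theta$ is continuous in $\theta$, and $Z_{F(\theta)}$ is distributed as $Z_\theta-1$. So we can choose $\theta$ with $\E Z_\theta=\E Z$, that is, $\sum_j(G_j-G_j^\theta)=0$. Since $F$ is increasing, $G_j\le G^\theta_j$ implies $G_{j+1}\le G^\theta_{j+1}$. Hence for some $i$ the difference $G_j-G^\theta_j$ is nonnegative for $j\le i$ and nonpositive for $j>i$. Then
\[
\E Z^2-\E Z_\theta^2=\sum_j(2j-1)(G_j-G_j^\theta)=\sum_j2(j-i)(G_j-G_j^\theta)\le0 .
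\]

For the search cost we choose $\theta$ differently. We have $\Pr(Z_\theta=j)=g(G^\theta_j)$, where $g(s)=s-F(s)$ is strictly concave and vanishes at 0 and 1. Thus $Z_\theta$ is unimodal. By continuity there is $\sigma\in(0,1)$ with $g(\sigma)=g(F(\sigma))$. By concavity, any $j$ with $G_j^\theta\in[F(\sigma),\sigma]$ is a mode of $Z_\theta$.

Let $k$ be the first index with $G_k\le\sigma$, and choose $\theta$ so that $G^\theta_k=\max(G_k,F(\sigma))$. Then $G_j\le G_j^\theta$ for $j\ge k$. Also $G_{k-1}\ge\max(F^{-1}(G_k),\sigma)=G^\theta_{k-1}$, so $G_j\ge G_j^\theta$ for $j<k$. Put $i=k$ if $G_k\ge F(\sigma)$, and $i=k-1$ otherwise. In both cases $i$ is a mode of $Z_\theta$, with $G_j\ge G_j^\theta$ for $j\le i$ and $G_j\le G^\theta_j$ for $j>i$. Every interval containing $i$ therefore has at least as much mass under $Z$ as under $Z_\theta$. For each $r$, the $r$ most likely values of $Z_\theta$ can be taken to form such an interval. Since $K(Z)=\sum_{r\ge0}(1-p_1-\cdots-p_r)$, we get $K(Z)\le K(Z_\theta)$.

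(c) Suppose the claim fails along some sequence, and shift each variable so that $m=0$. By (a), the values with $|j|>k$ contribute $O(k^2(2/3)^k+\eta w^2)$ to the second moment. So a subsequence converges, along with its variance, to a variable $Z'$ to which (b) applies. Now order the values in $[-k,k]$ by their probability under $Z'$, followed by the others by absolute value. A value with $|j|>k$ has rank at most $2|j|+1$. Letting $k\to\infty$ gives $\limsup K(Z)\le K(Z')$ along the subsequence. This contradicts (b).
\end{proof}

\section{Robin Hood Hashing with Random Probing}\label{sec:random}

In this section the values $h(x,j)$ are independent and uniform, and the workload has length $T=n^{O(1)}$. Unless we say otherwise, it may be adaptive and any of the three tie rules may be used.

\subsection{Applying the Framework}

The idea is to count all probes ever made, including those of keys that have long since left. For $j\ge1$ let
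\[
N_j=|\{x:\tau(x)\ge j\}|,\qquad B_j=\sum_{i\ge j}N_i,\qquad a_j=N_j/n,\qquad b_j=B_j/n .
\]
By (F2),
\begin{equation}\label{eq:count}
b_j-b_{j+1}=a_j\ge s_j .
\end{equation}

Call the first probe of a pair $(x,j)$ \emph{fresh}. As with the resampling table of \cite{mt}, we generate the randomness in advance. Each age $j$ has its own stream of independent random items, each a cell and a priority, and a fresh probe of age $j$ takes the next item. By (F1), the cells with $A(c)\ge j$ are exactly those covered by the first $N_i$ items of the streams $i\ge j$. The workload affects this set only through the numbers $N_j\ge N_{j+1}\ge\cdots$. These form an integer partition of $B_j$, and an integer $B$ has at most $e^{3\sqrt B}$ partitions. We can therefore afford a union bound over everything the workload might do.

We also need a crude bound. During an insertion, a probe whose age exceeds the initial value of $M$ is fresh, and ends the insertion with probability at least $1/n$. The number of these probes bounds the increase in $M$, and is dominated by a geometric variable of mean $n$. There are at most $nM$ other probes. So with high probability $M\le n^2T$ throughout, and only polynomially many streams matter. Moreover, the cost of each insertion has second moment $n^{O(1)}$. By Cauchy--Schwarz, events of probability $O(n^{-\gamma})$ contribute $o(1)$ to its expectation when $\gamma$ is large.

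\begin{lemma}\label{lem:streams}
Let $\eta=n^{-1/5}$. With high probability, the following hold after every probe and for all $j\ge1$.
\begin{itemize}
\item[(a)] $|s_j-(1-e^{-b_j})|\le\eta$.
\item[(b)] If $B_j\le2n^{4/5}$, then $B_{j+1}\le\max(n^{-1/10}B_j,\,C)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Fix $j$ and a partition of some $B\le B_0=n\lceil\ln n\rceil$. The corresponding items cover $n(1-e^{-B/n})+O(1)$ cells in expectation. By McDiarmid's inequality, a deviation of $n^{4/5}/2$ has probability $\exp(-\Omega(n^{3/5}/\log n))$. There are only $\exp(O(\sqrt{n\log n}))$ choices of $j$ and the partition. A partition of a larger number contains a partition of $B_0$, whose items already cover all but $n^{4/5}/2+O(1)$ cells.

(b) Fix $j$, a value $B\le2n^{4/5}$ for $B_j$, a value $y>\max(n^{-1/10}B,C)$ for $B_{j+1}$, and one of the at most $2^y$ partitions of $y$. If these values occur, then by (\ref{eq:count}) the $B$ items cover at most $B-y$ cells. So at least $y$ items repeat an earlier cell, which has probability at most
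\[
\binom By(B/n)^y\le(2en^{-1/10})^y .
\]
A union bound completes the proof when $C$ is large.
\end{proof}

By part (a) and (\ref{eq:count}), $1-s_{j+1}\ge e^{-b_j}e^{a_j}-\eta\ge(1-s_j-\eta)e^{s_j}-\eta$ for $j\ge1$. Hence
\begin{equation}\label{eq:main}
s_{j+1}\le F(s_j)+4\eta\qquad\text{for all } j,
\end{equation}
the case $j\le0$ being trivial. Since $s_{\mu+1}<1/2$, part (a) also gives $b_{\mu+1}\le0.7$.

\subsection{Implications for Maximum and Minimum Age}

\begin{theorem}\label{thm:window}
With high probability, at all times,
\[
M\le\mu+\log_2\ln n+O(1)\qquad\text{and}\qquad \ell\ge\mu-O(\log n).
\]
In particular, every search costs $O(\log n)$. The constants do not depend on the load.
\end{theorem}

\begin{proof}
By (\ref{eq:count}) and Lemma~\ref{lem:streams}(a),
\[
b_{j+1}\le b_j-1+e^{-b_j}+\eta\le b_j^2/2+\eta\le\max(b_j^2,2\eta).
\]
Starting from $b_{\mu+1}\le0.7$, after $\lceil\log_2\ln n\rceil$ steps we reach $B_j\le2n^{4/5}$. Nine further steps using Lemma~\ref{lem:streams}(b) give $B_j\le C$. As $N_i\ge1$ for $1\le i\le M$, we then have $M\le j+C$.

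For the minimum, $N_j\ge n/2$ for $1\le j\le\mu$ by (\ref{eq:count}). The first $\lceil n/2\rceil$ items of $k$ given consecutive streams fail to cover the table with probability at most $ne^{-k/2}$. Take $k=\lceil C\ln n\rceil$ and a union bound over the position of these streams.
\end{proof}

\subsection{Implications for the Age Distribution}

\begin{theorem}\label{thm:adaptive}
With high probability the following holds after every operation. If the load is $\beta>0$, then the ages of the live keys have variance at most $(V_*+o(1))/\beta$. The average cost of finding a live key is at most $(K_*+o(1))/\beta$ by organ-pipe search, and $O(1/\beta)$ by centered search.
\end{theorem}

\begin{proof}
By (\ref{eq:main}) and Theorem~\ref{thm:window}, Lemma~\ref{lem:compare} applies to $Z=A(c)$ for a uniformly random cell $c$. The average of a nonnegative function over live cells is at most $1/\beta$ times its average over all cells. Apply this to $(A(c)-\E Z)^2$, to the rank of $A(c)$ in the organ-pipe order of $Z$, and to $2|A(c)-\mu|+1$.
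\end{proof}

An adaptive workload can choose to delete the keys of typical age, which accounts for the dependence on $\beta$. An oblivious workload cannot. To use this we need the following lemma, which is proved in the appendix. In it, repeated probes by the same pair count once.

\begin{lemma}\label{lem:sample}
Fix a set $L$ of keys in advance, and let $r_j=|\{x\in L:\tau(x)\ge j\}|$. With high probability, at all times and for all $j\ge\max(\ell,1)$, the following hold with additive error $O(\sqrt{r_j}\log n+r_j/n)$.
\begin{itemize}
\item[(a)] The number of age-$j$ probes by keys of $L$ that have priority at most $1/2$, and are the only probe of age at least $j$ to their cell, is $r_je^{-b_j}/2$.
\item[(b)] Under the random rule, the number of entries of age $j$ with key in $L$ is $r_jq_j$, where $q_j=e^{-b_j}\int_0^1e^{ua_j}\,du$.
\end{itemize}
\end{lemma}

\begin{theorem}\label{thm:sharp}
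Use the random rule and an oblivious workload. Fix a time $t$ and a set $L$ of at least $\log^9n$ keys that are live after operation $t$, for instance all the live keys. With high probability, the ages of the keys of $L$ at that time have variance at most $V_*+o(1)$ and organ-pipe cost at most $K_*+o(1)$.
\end{theorem}

Neither constant can be lowered, since tables without deletions approach them as they fill.

\begin{proof}
Let $G_j=r_j/|L|$. As the keys of $L$ are live, these are the tails of their age distribution. We have $G_j=1$ for $j\le\max(\ell,1)$ and $G_j=0$ for $j>M$. For $\max(\ell,1)\le j\le M$, Lemma~\ref{lem:sample}(b) gives
\[
G_{j+1}=G_j(1-q_j)+O(\delta),\qquad\text{where }\delta=\log^{-7/2}n .
\]
Put $\hat s_j=1-e^{-b_j}$, so that $a_j\ge\hat s_j-\eta$. Since $\hat s_j-\hat s_{j+1}=a_jq_j$, we have $\hat s_{j+1}\le\hat s_j(1-q_j)+\eta$. Comparing the two recurrences over the $O(\log n)$ relevant ages gives $\hat s_j\le G_j+O(\delta\log n)$.

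The function $\psi(s)=F(s)/s$ is increasing and Lipschitz on $[0,1]$, and
\[
q_j\ge e^{-\eta}(1-\hat s_j)\int_0^1e^{u\hat s_j}\,du\ge1-\psi(\hat s_j)-\eta .
\]
Therefore
\[
G_{j+1}\le G_j\psi(\hat s_j)+O(\delta)\le F(G_j)+O(\log^{-5/2}n).
\]
The last bound is trivial for all other $j$, and Lemma~\ref{lem:compare}(c) applies with $w=O(\log n)$.
\end{proof}

\subsection{Implications for Insertion and Unsuccessful Search Times}

An insertion cannot use a free cell whose tombstone is too old. The main point below is that an oblivious workload cannot make nearly all the tombstones old.

\begin{theorem}\label{thm:insert}
In an oblivious workload, an insertion that starts with at least $\eps n\ge\log^3n$ free cells has expected cost $O(\log n+1/\eps)$. In an adaptive workload whose load never exceeds $1-\eps$, for a fixed $\eps>0$, each insertion has expected cost $O(\log n)$.
\end{theorem}

\begin{proof}
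By the crude bound, we may condition on a history for which the preceding results hold at the start of the insertion. Let $\mu$ and $W$ denote their values at that moment, and put $z=\mu-7$. By Lemma~\ref{lem:compare}(a),
\begin{equation}\label{eq:deficit}
\frac1n\sum_c(z-A(c))_+=\sum_{i\le z}(1-s_i)\le3(2/3)^7+o(1)<\frac14 .
\end{equation}
This remains true during the insertion, as $A$ only increases. The free cells do not change until the last probe.

\emph{Reduction to probes near the median.} At most $W$ of the probes we pay for are not fresh, and they come first. Call a fresh probe \emph{high} if its age is at least $z$, and \emph{low} otherwise. Suppose that, starting from any high probe, the insertion ends within $d$ probes with conditional probability at least $p$. Then the expected number of high probes is at most $d/p$.

If a probe of age $j$ to cell $c$ does not end the insertion, the next floating age is $\min(j,A(c))+1$. Consider the potential $(z-j)_+$, set to 0 at the end. It starts at no more than $W$. By (\ref{eq:deficit}), a low probe lowers it by at least $3/4$ in expectation, and a high probe raises it by at most $1/4$ in expectation. The expected cost is therefore
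\begin{equation}\label{eq:cost}
O(W+d/p).
\end{equation}

\emph{Adaptive workloads.} Let $m$ be the largest age with $s_m\ge\eps/2$. Then $\mu\le m\le\mu+O(1)$, and at least $\eps n/2$ free cells have $A(c)\le m$. Starting from a high probe, the insertion ends if it hits $m-z+1$ cells with $A(c)\ge m$ in a row and then one of these free cells. So $d$ and $p$ can be taken to be constants.

\emph{Oblivious workloads.} Starting from a high probe, with probability at least $2^{-8}$ the insertion ends or reaches an age above $\mu$ within eight probes. It thus suffices to show that a fresh probe of age above $\mu$ ends the insertion with probability $\Omega(\eps)$. This is clear if $\eps n/2$ free cells have $A(c)\le\mu$.

Otherwise $\mu\ge1$, and at least $\eps n/2$ tombstones have age above $\mu$. Let $L$ be the set of keys that are not live before the insertion, which is fixed in advance. Then $r_\mu\ge r_{\mu+1}\ge\eps n/2$. Since $b_{\mu+1}\le0.7$, Lemma~\ref{lem:sample}(a) gives $\Omega(\eps n)$ tombstones of age $\mu+1$ and priority at most $1/2$. This suffices for the random and eager rules. Under the standard rule each cell accepts at most one pair of each age, so between operations
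\begin{equation}\label{eq:one}
a_j\le a_{j+1}+1 .
\end{equation}
Hence $b_\mu\le1+2b_{\mu+1}\le2.4$, and Lemma~\ref{lem:sample}(a) gives $\Omega(\eps n)$ tombstones of age $\mu$.
\end{proof}

The term $1/\eps$ is needed for a new key, since a fresh probe must find a free cell. Whether the term $\log n$ is needed depends on reinsertions.

\begin{theorem}\label{thm:sqrt}
Each of the following bounds on $W$ holds with high probability. In each case the same bound holds for the expected cost of inserting a new key.
\begin{itemize}
\item[(a)] If no key is reinserted and the load never exceeds $1-\eps$, for a fixed $\eps>0$, then $W=O(\sqrt{\log n})$ at all times.
\item[(b)] Under the standard rule, $W=\Omega(\sqrt{\log n})$ once $2n\sqrt{\ln n}$ distinct keys have been inserted.
\item[(c)] Under the standard rule, some oblivious workload with reinsertions and load at most $1/2$ reaches $W=\Omega(\log n)$.
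\end{itemize}
\end{theorem}

\begin{proof}
(a) By Lemma~\ref{lem:compare}(a), there is a constant $D$ such that at all times at most $\eps n/2$ cells have $|A(c)-\mu|>D$. For $D<m\le\mu$, consider the probe at which $s_m$ first reached $1/2$. By (\ref{eq:main}), the median was then exactly $m$. At least $\eps n/2$ tombstones thus had ages in $[m-D,m+D]$. Their keys never probe again, so from then on
\[
a_{m-D}-a_{m+D+1}\ge\eps/2 .
\]
Summing over disjoint ranges, there is a constant $\kappa>0$ with $a_{\mu-k}\ge\kappa k$ whenever $4D\le k<\mu$.

Take $k=\lceil C\sqrt{\ln n}\rceil$. If $\mu>2k$, each of the streams $\mu-2k+1,\ldots,\mu-k$ has supplied at least $\kappa kn$ items. For $k$ given streams, prefixes of this length fail to cover the table with probability at most $ne^{-\kappa k^2}$. A union bound gives $\ell\ge\mu-2k$. Now use Theorem~\ref{thm:window} and (\ref{eq:cost}).

(b) Every insertion that does not unmark a tombstone raises $\sum_cA(c)$ by at least 1. The mean of $A$ is $\mu+O(1)$, so $\mu\ge\sqrt{\ln n}$. By (\ref{eq:one}), $b_{\mu-k}\le(k+2)^2$ for $0\le k<\mu$. For $k=\lfloor\sqrt{\ln n}/3\rfloor$, Lemma~\ref{lem:streams}(a) gives $1-s_{\mu-k}\ge n^{-1/8}-\eta>0$. Hence $\ell<\mu-k$.

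(c) Insert $2n$ keys in cyclic order, deleting the least recently inserted live key whenever this is needed to keep the load at most $1/2$. In each round at least $n$ keys begin with no entry. After $\lceil2\ln n\rceil$ rounds we therefore have $\mu\ge\ln n$, as in (b). Since $a_j\le2$, we have $b_{\mu-k}\le2k+3$. Lemma~\ref{lem:streams}(a) gives $\ell<\mu-k$ for $k=\lfloor(\ln n)/20\rfloor$.

In (b) and (c), by (\ref{eq:deficit}), a new key fails at every age from $\max(\ell,1)$ to $\mu-8$ with probability at least $3/4$. This gives the lower bounds on insertion cost.
\end{proof}

\section{Handling Double Hashing}\label{sec:double}

Now let $n$ be prime and $h(x,j)=h_1(x)+jh_2(x)\bmod n$. Here $h_1(x)$ is a uniform residue and $h_2(x)$ a uniform nonzero residue, all chosen independently. Ages are still stored as integers. We use the standard rule.

\begin{theorem}\label{thm:double}
Fix $\alpha\in(0,1/2]$. Consider an oblivious workload of any length, with reinsertions allowed, that begins with $\lceil\alpha n\rceil$ insertions and afterwards keeps the load in $[\alpha,1]$. For each time $t$ the following hold with high probability, with constants that depend on neither $t$ nor the workload.
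\begin{itemize}
\item[(a)] After operation $t$, for all $k\ge0$,
\[
|\{c:|A(c)-\mu|\ge k\}|\le Cne^{-k/C}.
\]
Hence the ages of the live keys have variance $O(1)$, a centered search finds a live key in $O(1)$ probes on average, and every search costs $O(\log n)$.
\item[(b)] If $\eps\ge4/n$ and the load is at most $1-\eps$ from time $t$ to time $t+n$, then these $n$ operations have average cost $O(\log n+\eps^{-1}\log(2/\eps))$.
\end{itemize}
\end{theorem}

We bound the lower tail by a witness argument, in the tradition of \cite{cole}, that uses only the keys currently live. We then show that the upper tail contracts over time. That step uses expansion properties of the kind familiar from cuckoo hashing \cite{fpss,mpw}.

Two consequences of the form of $h$ make an unbounded horizon possible. Probe sequences have period $n$, so a union bound over all starting ages has only $n$ terms. Also, any $n$ consecutive probes of a key visit every cell, so (F1) gives $W\le n$ at all times.

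A \emph{region} is a set $R$ of pairs $(c,i)$, with $i$ in an interval $[j,z]$ of at most $n$ ages, such that $(c,i)\in R$ and $i<z$ imply $(c,i+1)\in R$. A key $x$ \emph{meets} $R$ if $(h(x,i),i)\in R$ for some $i$, and \emph{misses} $R$ otherwise. For a fixed region,
\begin{equation}\label{eq:miss}
\Pr(x\text{ misses }R)\le(1+|R|/n)^{-1}.
\end{equation}
To see this, note that two probes with ages in $[j,z]$ form a uniform pair of distinct cells. They fall in given sets $U\subseteq U'$, respectively, with probability $|U|(|U'|-1)/(n(n-1))\le|U||U'|/n^2$. So the number of ages at which $x$ meets $R$ has mean $\lambda=|R|/n$ and second moment at most $\lambda+\lambda^2$. It is therefore positive with probability at least $\lambda/(1+\lambda)$.

\subsection{The Lower Tail}

Let $\delta_0<\alpha/2$ be a sufficiently small positive constant depending on $\alpha$. Let $\nu$ be the largest $z$ such that at most $\delta_0n$ cells have $A(c)<z$. Thus $\nu\ge\ell$, more than $\delta_0n$ cells have $A(c)\le\nu$, and $\nu$ never decreases.

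\begin{lemma}\label{lem:lower}
For each $t$, with high probability, after operation $t$ at most $ne^{1-k/C}$ cells have $A(c)<\nu-k$, for all $k\ge0$. In particular, $\sum_c(\nu-A(c))_+\le C_0n$ for an integer constant $C_0$.
\end{lemma}

\begin{proof}
Before the load reaches $\alpha$ we have $\nu=0$, so assume that at least $\alpha n$ keys are live. The set of live keys is fixed in advance. Let $j\le z\le\nu$ with $z-j<n$, and suppose that $X=\{c:A(c)<j\}$ has size $\rho\ge1$.

We grow a region $R$, keeping its elements in a list, so that $A(c)<i$ for every $(c,i)\in R$. Start with $X\times[j,z]$ in a fixed order, and scan the list. At the element $(c,i)$, record every unrecorded live key $x$ with $h(x,i)=c$. By (F1), $\tau(x)<i$, so $x$ lies in a cell $c'$ with $A(c')=\tau(x)<z$. If $c'\notin X$, append the column $\{c'\}\times[\tau(x)+1,z]$, and say that $x$ has height $z-\tau(x)$. If $c'\in X$, say that $x$ has height 0.

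When the scan ends, let $R$ have $\Lambda$ elements in $u$ cells, and let $w$ keys be recorded. Then $\rho\le u$ and $w\le u\le\delta_0n$. All other live keys, of which there are at least $\alpha n/2$, miss $R$.

Fix the parameters $(j\bmod n,\ z-j,\ \rho,\ w,\ \Lambda)$, for which there are $O(n^6)$ choices. An outcome is described by the following data:
\begin{itemize}
\item the set $X$, in $\binom n\rho$ ways;
\item the sequence of recorded keys, in at most $n^w$ ways;
\item the nondecreasing sequence of list positions at which they were recorded, in at most $\binom{\Lambda+w}w$ ways;
\item their heights, in at most $\binom{\Lambda+w}w$ ways.
\end{itemize}
Given a description, expose the hash values of the recorded keys in order. Each must meet a list element already determined by its predecessors, which has probability $1/n$. Its height and hash values then determine its column. Once $R$ is determined, (\ref{eq:miss}) applies independently to the other live keys. So the given parameters occur with probability at most
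\[
\binom n\rho\binom{\Lambda+w}w^2(1+\Lambda/n)^{-\alpha n/2}.
\]
With high probability no parameters occur for which this is below $n^{-C}$. Then, for all $j$ and $z$ as above,
\begin{equation}\label{eq:witness}
\frac{\alpha n}2\ln\Bigl(1+\frac\Lambda n\Bigr)\le\rho\ln\frac{en}\rho+2u\ln\Bigl(e+\frac{e\Lambda}u\Bigr)+C\ln n .
\end{equation}

The right side is at most $3\delta_0n\ln(e/\delta_0)+2\delta_0n\ln(1+\Lambda/n)+C\ln n$. For small $\delta_0$ this forces $\Lambda\le n$. The left side of (\ref{eq:witness}) is then at least $\alpha\Lambda/3$, while the middle term on the right is at most $\alpha\Lambda/6+O(u)$. As $\rho\ln(en/\rho)\ge\ln n$, there is a constant $C_1$ with
\begin{equation}\label{eq:growth}
\Lambda\le n\qquad\text{and}\qquad\Lambda\le C_1\bigl(u+\rho\ln(en/\rho)\bigr).
\end{equation}

Now hold $j$ fixed and increase $z$, starting from $z=j$. Every key recorded for $z$ is also recorded for $z+1$, so each step increases $\Lambda$ by at least $u\ge\rho$. After $O(\ln(en/\rho))$ steps we have $\Lambda\ge2C_1\rho\ln(en/\rho)$. From then on (\ref{eq:growth}) gives $u\ge\Lambda/(2C_1)$, so $\Lambda$ grows geometrically and exceeds $n$ after another $O(\ln(en/\rho))$ steps. By (\ref{eq:growth}), $z$ must have passed $\nu$ by then. Hence $\nu-j\le C\ln(en/\rho)$, which is the claim.
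\end{proof}

\subsection{The Upper Tail}

The next lemma concerns only the hash values of a fixed set of keys. It is proved in the appendix.

\begin{lemma}\label{lem:pool}
Let $Q$ be a fixed set of $Pn$ keys, where $P\ge1$ is an integer constant.
\begin{itemize}
\item[(a)] For each $\xi>0$ there is an integer $k(\xi)$, independent of $P$, for which the following holds with probability at least $1-n2^{-n}$. For every $m$ and every set $U$ of at least $\delta_0n$ cells, at most $\xi|Q|$ keys of $Q$ miss $U\times[m+1,m+k(\xi)]$.
\item[(b)] For each integer $d$ exceeding an absolute constant there is $\delta=\delta(d,P)\in(0,1)$ for which the following holds with probability $1-O(n^{1-d/32})$. For every $H\subseteq Q$ with $|H|\le\delta n$ and every interval $I$ of $d$ ages,
\[
|\{h(x,i):x\in H,\ i\in I\}|\ge8|H| .
\]
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:double}(a)]
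We choose constants in the following order. Take $d$ large in terms of the desired failure probability. Then put
\[
k_1=k(1/2),\qquad P=2(1+C_0+k_1+d),\qquad\delta=\delta(d,P),\qquad k_2=k(\delta/P).
\]

Divide the first $t$ operations into \emph{epochs}. The \emph{pool} of an epoch is the set of keys that are live at some time in it, including its start. An epoch is complete as soon as its pool has $Pn$ keys. The last epoch may be incomplete, and we pad its pool with dummy keys. The pools are fixed in advance. We consider the last $2n$ epochs, or all epochs if there are fewer. With high probability Lemma~\ref{lem:pool} holds for all their pools, and Lemma~\ref{lem:lower} holds at all their endpoints. We assume nothing about earlier epochs.

Consider one of these epochs, with pool $Q$. Let $\nu_0$ and $\nu_1$ be the values of $\nu$ at its start and end. Let $U$ be the set of cells with $A(c)\le\nu_1$ at the end, so that $|U|>\delta_0n$. Frontiers are taken at the end of the epoch.

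\emph{A complete epoch has $\nu_1\ge\nu_0+d$.} At least $Pn/2$ keys of $Q$ meet $U\times[\nu_1+1,\nu_1+k_1]$, and by (F1) their frontiers are below $\nu_1+k_1$. At most $n$ of them had an entry at the start. Each other such key $x$ raised $A(c)$ to $\tau(x)$ during the epoch, where $c=h(x,\tau(x))$. A cell is raised to a given value only once. By Lemma~\ref{lem:lower} at the start of the epoch, there are at most $(C_0+\nu_1-\nu_0+k_1)n$ possible pairs $(c,\tau(x))$. Thus
\[
P/2-1\le C_0+\nu_1-\nu_0+k_1,
\]
as claimed.

\emph{Every epoch contracts the upper tail.} Put $m=\max(\nu_1,\nu_0+d)$. For $i\ge0$, let $y^0_i$ be the value of $s_{\nu_0+k_2+id}$ at the start, and let $y_i$ be the value of $s_{m+k_2+id}$ at the end. Let
\[
H_i=\{x\in Q:\tau(x)\ge m+k_2+id\}.
\]
A cell counted by $y_i$ either kept its entry throughout the epoch or holds a key of $H_i$. Since $m\ge\nu_0+d$, (F2) gives
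\[
y_i\le y^0_{i+1}+|H_i|/n .
\]
By (F1), the keys of $H_0$ miss $U\times[m+1,m+k_2]$, so $|H_i|\le|H_0|\le\delta n$. For $i\ge1$, the probes of the keys of $H_i$ at the $d$ ages starting from $m+k_2+(i-1)d$ all lie in cells counted by $y_{i-1}$. So Lemma~\ref{lem:pool}(b) gives $|H_i|/n\le y_{i-1}/8$.

The finite sums $\Psi=\sum_i2^iy_i$ and $\Psi^0=\sum_i2^iy^0_i$ therefore satisfy $\Psi\le\Psi^0/2+\delta+\Psi/4$, that is,
\begin{equation}\label{eq:contract}
\Psi\le\tfrac23\Psi^0+\tfrac43\delta .
\end{equation}

In a complete epoch $m=\nu_1$, so its $\Psi$ is the $\Psi^0$ of the next epoch. We have $\Psi^0=0$ for the empty table, and $\Psi^0\le2^n$ in every reachable state because $W\le n$. Since $(2/3)^{2n}2^n\le1$, iterating (\ref{eq:contract}) gives $\Psi\le1+4\delta\le5$ at time $t$. As $m\le\nu_1+d$, at that time
\[
s_{\nu+k_2+(i+1)d}\le5\cdot2^{-i}\qquad\text{for all }i\ge0 .
\]
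Together with Lemma~\ref{lem:lower}, this gives exponential tails on both sides of $\nu$. It follows that $|\mu-\nu|=O(1)$, which proves the displayed bound in the theorem. That bound is below 1 for $k>C\ln(Cn)$, so $W=O(\log n)$. The statements about live keys follow because there are at least $\alpha n$ of them.
\end{proof}

\subsection{Implications for Insertion Times}

\begin{proof}[Proof of Theorem~\ref{thm:double}(b)]
With high probability part (a) holds at all the times $t,\ldots,t+n$. Each deletion then costs $O(\log n)$. Choose $D=O(\log(2/\eps))$ so that, at each of these times, at most $\eps n/4$ cells have $|A(c)-\mu|>D$.

Consider a block of at most $\lfloor\eps n/4\rfloor$ operations. At its start, at least $3\eps n/4$ free cells have $A(c)\le\mu+D$. An insertion alters only one free cell, so at least $\eps n/2$ of these cells are unchanged at the end of the block. Hence $\mu$ grows by at most $2D$ in the block, and by $O(D/\eps)$ over all $n$ operations.

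Call a maximal interval of these operations during which a given key is live a \emph{stay}. There are at most $2n$ stays, and at most $n$ are in progress at once. During a stay the key probes at increasing ages, all between the initial $\ell$ and the final $M$. Its number of probes is thus at most $O(\log n)$ plus the growth of $\mu$ during the stay. Summing over stays gives $O(n\log n+nD/\eps)$.
\end{proof}

\section{Deletions without Tombstones}\label{sec:none}

The alternative scheme of \cite{mitz} simply empties the cell of a deleted key. Its fluid limit has a well-behaved equilibrium under random deletions. However, the scheme fails to keep the ages together when some keys live much longer than others.

\begin{theorem}
With random probing, the standard rule, and no tombstones, there is an oblivious workload of length $O(n^2)$, with no reinsertions and load at most $1/2$, after which the ages have variance $\Omega(\log^2n)$ with high probability.
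\end{theorem}

\begin{proof}
For simplicity let 4 divide $n$. Insert $n/4$ permanent keys. Next, for $n^2$ rounds, insert a new key and delete it. Finally, insert $n/4$ more keys.

Suppose that all permanent keys have age at least $j$, where $4^j\le\sqrt n$, and that one of them, $x$, has age exactly $j$. With probability $4^{-j}/n$, the key inserted in a round hits $j$ permanent keys and then displaces $x$. So with high probability all permanent keys have age above $j$ after $n^{3/2}\log^2n$ further rounds. By the end they all have age $\Omega(\log n)$.

Each probe of the final phase finds an empty cell with probability at least $1/2$, so with high probability that phase makes at most $n$ probes. At least $n/8$ of its keys then have age at most 8.
\end{proof}

\section{Conclusion}

Under the deletion method of Celis, Larson, and Munro the ages increase forever, but their distribution stays narrow. With random probing it is at least as concentrated as that of a full table without deletions. With double hashing it becomes narrow again from any state the table can reach.

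Two questions remain. The first is whether the constants $V_*$ and $K_*$ are also valid for double hashing with deletions. The second is whether each individual key has constant expected search cost in every oblivious workload; Theorem~\ref{thm:sharp} reaches sets of polylogarithmically many keys.

\section*{Appendices}

\subsection*{Proof of Lemma~\ref{lem:sample}}

Generate the process with two streams for each age, one for the keys of $L$ and one for the other keys. This does not change its law. By Theorem~\ref{thm:window}, we may assume that for $j\ge\ell$ the probes of age at least $j$ come from the next $O(\log n)$ ages. Each stream supplies at most $T$ items. There are thus $\exp(O(\log^2n))$ choices of $j$ and the lengths of the prefixes used. Fix one, and write $r=r_j$; we may assume $r\ge1$.

Each of the two counts is now a function $X$ of a fixed collection of independent items. For (b), this is because a cell holds the pair that is largest by age, and then by priority, among those that have probed it. The two expectations are
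\[
\frac r2\Bigl(1-\frac1n\Bigr)^{B_j-1}\qquad\text{and}\qquad r\Bigl(1-\frac1n\Bigr)^{B_{j+1}}\int_0^1\Bigl(1-\frac un\Bigr)^{N_j-1}du .
\]
These equal the stated values up to $O(r/n)$.

Condition on the $r$ items of age $j$ that belong to $L$. They determine at most $r$ candidate cells, and $X$ counts the candidates that no remaining item disqualifies. The remaining items are independent, and each disqualifies at most one candidate. So $X$ is a count of empty bins when balls are thrown independently, with possibly unequal probabilities. Indicators of empty bins are negatively associated, and their sum obeys Hoeffding's bound \cite{dr}. Thus $X$ is within $y\sqrt r$ of its conditional mean except with probability $2e^{-2y^2}$.

Changing one of the $r$ conditioned items affects the contributions of at most two cells, and so changes the conditional mean by at most 2. By McDiarmid's inequality, the conditional mean is within $y\sqrt r$ of $\E X$ except with probability $2e^{-y^2/2}$. Taking $y=C\log n$ and a union bound proves the lemma. \qed

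\subsection*{Proof of Lemma~\ref{lem:pool}}

(a) Choose $k$ with $(\delta_0k)^\xi\ge8$. By (\ref{eq:miss}), each key misses a given region $U\times[m+1,m+k]$ with probability at most $1/(\delta_0k)$. A union bound over $m\bmod n$, the set $U$, and the set of keys that miss bounds the failure probability by $n\,2^n\,2^{|Q|}\,8^{-|Q|}\le n2^{-n}$.

(b) Fix $I$. Suppose that the probes of $v$ keys at the ages in $I$ cover a set $\Gamma$ of fewer than $8v$ cells. Each key covers $d$ distinct cells, so $v>d/8$.

Keep each cell of $\Gamma$ independently with probability $1/128$. By Markov's inequality, more than $v/4$ cells are kept with probability at most $1/4$. For large $d$, a given key has fewer than two of its cells kept with probability at most $1/8$. So this happens to more than $v/2$ keys with probability at most $1/4$. Hence, with $w=\lceil v/2\rceil$, there are a set $X$ of $\lfloor w/2\rfloor$ cells and $w$ keys that each have two probes in $X$ at ages in $I$.

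For a fixed $X$, a key has two such probes with probability at most $(dw/n)^2$. The probability that such a configuration exists is therefore at most
\[
\binom n{\lfloor w/2\rfloor}\binom{Pn}w\Bigl(\frac{dw}n\Bigr)^{2w}\le\Bigl(7Pd^2\sqrt{w/n}\Bigr)^w .
\]
Choose $\delta$ with $7Pd^2\sqrt\delta\le1/2$. For $d/16<w\le\delta n$, consecutive bounds have ratio at most $\sqrt e/2<1$, so their sum is $O(n^{-d/32})$. A union bound over the $n$ choices of $I$ modulo $n$ completes the proof. \qed

\end{document}
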